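\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hess}{\mathcal{H}\mathrm{ess}}
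\newcommand{\hess}{\mathbf h}
\newcommand{\Poin}{\mathsf P}
\newcommand{\Pinv}{\mathsf P^{\mathrm{inv}}}
\newcommand{\mx}{\mathsf X}
\newcommand{\nilp}{\mathsf N}
\newcommand{\semi}{\mathsf S}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Betti numbers of Hessenberg varieties over a fixed sheet]{Betti numbers of Hessenberg varieties\\ over a fixed sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg varieties, sheets, Betti numbers, Springer fibers}

\begin{abstract}
Harada, Precup and Robichaux proved that the dimension of a type $A$ Hessenberg variety does not change as its matrix moves in a sheet of $\mathfrak{gl}_n(\C)$. They conjectured that every Betti number is smallest at the nilpotent matrices of the sheet. We prove this conjecture by embedding the integral cohomology ring of the nilpotent Hessenberg variety, as a direct summand, in that of every other Hessenberg variety over the sheet. In arbitrary Lie type we prove the same inequalities for the cohomology invariant under centralizers, and we show that the unmodified inequalities fail for every simple Lie algebra not of type $A$. Finally, in type $A$ we show that the common dimensions determine the sheet and that computing them is NP-hard.
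\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, and let $\fb\subseteq\fg$ be their Lie algebras. A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq \fg$ containing $\fb$. Together with an element $x\in\fg$ it defines the \emph{Hessenberg variety}
\[
\Hess(x,H):=\{gB\in G/B: g^{-1}.x\in H\}.
\]
For $G=GL_n(\C)$, Hessenberg spaces correspond to \emph{Hessenberg functions}, the weakly increasing maps $\hess:[n]\to[n]$ with $\hess(i)\ge i$. The variety $\Hess(\mx,\hess)$ then consists of the flags with $\mx V_i\subseteq V_{\hess(i)}$ for all $i$. Hessenberg varieties have no odd cohomology, so we record Betti numbers in the polynomial $\Poin(Z):=\sum_i\dim \HH^{2i}(Z;\Q)q^i$. Inequalities between polynomials are always coefficientwise.

A \emph{sheet} of $\fg$ is a maximal irreducible set of elements whose orbits have a fixed dimension. The sheets $\fg_\lambda$ of $\mathfrak{gl}_n(\C)$ are indexed by partitions $\lambda$ of $n$. The sheet $\fg_\lambda$ contains the nilpotent matrices $\nilp_\lambda$ of Jordan type $\lambda$, and the semisimple matrices $\semi_{\lambda^t}$ whose eigenvalue multiplicities form the transpose partition. Motivated by the flat families of \cite{ADGH,GP}, Harada, Precup and Robichaux proved that $\dim\Hess(\mx,\hess)$ is the same for all $\mx\in\fg_\lambda$ \cite[Theorem 1.1]{HPR}.

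Their theorem compares the degrees of the Poincar\'e polynomials. The coefficients do vary. For instance, if $\lambda=(2,1)$ and $\hess=(1,2,3)$, the nilpotent variety is a pair of lines through a point and the semisimple one is three disjoint lines, so the polynomials are $1+2q$ and $3+3q$. Conjecture 5.1 of \cite{HPR} predicts that the nilpotent variety always has the smallest coefficients. The evidence given there covers the regular sheet, by \cite{BC}, and, for semisimple $\mx$, the leading coefficient and all $n\le7$. Our first result proves the conjecture in a stronger form and contains the dimension theorem.

\begin{thm}\label{thm.A}
Let $\hess:[n]\to[n]$ be a Hessenberg function and let $\mx\in\fg_\lambda$. There is a continuous map $\Hess(\mx,\hess)\to\Hess(\nilp_\lambda,\hess)$ such that the induced ring homomorphism
\[
\HH^*(\Hess(\nilp_\lambda,\hess);\Z)\longrightarrow \HH^*(\Hess(\mx,\hess);\Z)
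\]
is a split injection of graded abelian groups. Moreover,
\[
\Poin(\Hess(\nilp_\lambda,\hess))\le \Poin(\Hess(\mx,\hess))\le \Poin(\Hess(\semi_{\lambda^t},\hess)),
\]
and these three polynomials have the same degree.
\end{thm}

One would like the same inequalities in every Lie type. They turn out to characterize type $A$, but they become true in general once centralizers are taken into account. Put
\[
\Pinv(x,H):=\sum_i \dim \HH^{2i}(\Hess(x,H);\Q)^{Z_G(x)}\,q^i .
\]
Centralizers in $GL_n(\C)$ are connected, so in that case this is the full Poincar\'e polynomial.

\begin{thm}\label{thm.B}
Let $G$ be a connected complex reductive group.
\begin{enumerate}
\item If $x$ and a nilpotent element $e$ lie in a common sheet, then for every Hessenberg space $H$ we have $\Pinv(e,H)\le\Pinv(x,H)$ and $\dim\Hess(e,H)=\dim\Hess(x,H)$.
\item Let $\fg$ be simple. The inequality $\Poin(\Hess(e,H))\le\Poin(\Hess(x,H))$ holds for all such $x$, $e$ and $H$ if and only if $\fg$ is of type $A$.
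\end{enumerate}
\end{thm}

Theorem~\ref{thm.main} below is more precise: it constructs a specialization map on homology and determines its rational image exactly.

Our last result concerns the common dimension $D(\lambda,\hess)$ of the varieties $\Hess(\mx,\hess)$ with $\mx\in\fg_\lambda$. Finding a formula for it is a problem of Tymoczko, restated in \cite[\S3]{ANR}. Part (2) below shows that no such formula can be evaluated in time polynomial in $n$, unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{thm.C}
The following statements hold.
\begin{enumerate}
\item Two $n\times n$ matrices $\mx,\mx'$ lie in the same sheet if and only if $\dim\Hess(\mx,\hess)=\dim\Hess(\mx',\hess)$ for all $\hess$.
\item Given $\lambda$, the list $(\hess(1),\dots,\hess(n))$ and an integer $k$, it is NP-complete to decide whether $D(\lambda,\hess)\ge k$. This remains so if we require $\hess(i)>i$ for all $i<n$.
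\end{enumerate}
\end{thm}

Type $A$ Poincar\'e polynomials are given by formulas of Tymoczko \cite{Ty} and of Abreu, Nigro and Ram \cite{ANR}. The subregular sheet with $\hess(i)=i+1$ for $i<n$ is studied in detail in \cite{GWZ}. For Springer fibers with rational coefficients, Theorem~\ref{thm.main} has close antecedents: the compatibility of induced orbits with Springer representations \cite{LS}, and the generation of the homology by its top degree \cite{BG,Ka}. Our proof uses neither these descriptions of the homology nor the main theorem of \cite{HPR}. It is geometric, as asked for in \cite{HPR}. The use of dense orbits in affine spaces goes back to De Concini, Lusztig and Procesi \cite{DLP}, and we rely on the extension of their work to Hessenberg varieties by Precup and Sommers \cite{PS}.

Section~\ref{sec.prelim} collects background. Theorems~\ref{thm.A} and~\ref{thm.B}(1) are proved in Section~\ref{sec.main}, Theorem~\ref{thm.B}(2) in Section~\ref{sec.other}, and Theorem~\ref{thm.C} in Section~\ref{sec.dim}. Section~\ref{sec.open} lists what remains open.

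\section{Notation and preliminaries}\label{sec.prelim}

Fix a maximal torus $T\subseteq B$ with Lie algebra $\ft$ and Weyl group $W$. For $w\in W$, let $U_w\subseteq B$ be the product of the root subgroups of the positive roots $\gamma$ with $w^{-1}\gamma<0$. It acts simply transitively on the Schubert cell $C_w=B\dot wB/B$. When $H$ is fixed we write $Y_x:=\Hess(x,H)$. Conjugating or rescaling $x$ does not change $Y_x$ up to isomorphism.

\subsection{Borel--Moore homology}

We write $\HH_*(Z)$ for Borel--Moore homology with integer coefficients, which is ordinary homology when $Z$ is compact; see \cite[Chapter 19]{Fu} and \cite[\S2.6]{CG}. Let $f:Z\to M$ be a map to a complex manifold and let $M'\subseteq M$ be a locally closed complex submanifold of codimension $c$. Cap product with the pullback of the Thom class gives a \emph{restriction map}
\[
\HH_k(Z)\longrightarrow \HH_{k-2c}(f^{-1}(M')).
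\]
These maps are transitive. They commute with proper pushforward over $M$ and with the long exact sequence of a closed subset of $Z$. If $Z=M\times F$, restriction sends $[M]\times\alpha$ to $[M']\times\alpha$. In that case it is an isomorphism whenever $M$ and $M'$ are affine spaces.

Say that a variety $Z$ has \emph{algebraic homology} if $\HH_*(Z)$ is free and is spanned by fundamental classes of closed subvarieties. Its odd homology then vanishes. This property passes to products. It also passes from a closed subvariety and its complement to the whole variety, by the long exact sequence and by taking closures of cycles. The total space of a Zariski locally trivial bundle of affine spaces has the property if and only if the base does, because pullback is bijective on homology and surjective on Chow groups \cite[Proposition 1.9]{Fu}.

\begin{prop}[Precup--Sommers {\cite[Remark 3.7]{PS}}, building on \cite{DLP}]\label{prop.PS}
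If $e\in\fg$ is nilpotent, then $\Hess(e,H)$ has algebraic homology.
\end{prop}

This is stated in \cite{PS} for simple groups, and the reductive case follows by taking products. In type $A$ it also follows from the affine paving of \cite{Ty}.

\subsection{Sheets and specializations}\label{sec.sheets}

Let $x=x_s+x_n$ be the Jordan decomposition of $x\in\fg$. After conjugating, we may assume that $x_s\in\ft$ and that $L:=Z_G(x_s)$ is the Levi factor of a parabolic subgroup $P=LU$ containing $B$. Write $\fp=\fl\oplus\fu$ for the Lie algebras and $\fz\subseteq\ft$ for the center of $\fl$. Define affine spaces and groups
\[
\cA:=\fz+x_n+\fu,\qquad \cA_z:=z+x_n+\fu\quad(z\in\fz),\qquad \widetilde Q:=Z_G(x)U,\qquad Q:=\widetilde Q^{\circ}.
\]
Since $Z_G(x)=Z_L(x_n)$, the group $\widetilde Q$ preserves every $\cA_z$. We denote the stabilizers of $y$ in these groups by $\widetilde Q_y$ and $Q_y$.

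\begin{definition}
An element $y\in\fg$ is a \emph{specialization} of $x$ if it is conjugate to an element of $\cA$ and $\dim Z_G(y)=\dim Z_G(x)$.
\end{definition}

We need the following part of the structure theory of sheets.

\begin{prop}[Borho--Kraft {\cite[\S5]{BK}}, Borho {\cite[\S\S3--4]{Bo}}]\label{prop.sheets}
Let $\mathcal S$ be a sheet.
\begin{enumerate}
\item There is exactly one nilpotent orbit in $\mathcal S$. For every $x\in\mathcal S$ it is the orbit induced from $L.x_n$, that is, the orbit meeting $x_n+\fu$ densely. In particular, its elements are specializations of $x$.
\item There is an element $x^+\in\mathcal S$ of which every element of $\mathcal S$ is a specialization. For $\mathcal S=\fg_\lambda$ one may take $x^+=\semi_{\lambda^t}$.
\end{enumerate}
\end{prop}

Call $z\in\fz$ \emph{generic} if $Z_G(z)=L$. The generic elements form a dense open subset of $\fz$ containing $x_s$.

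\begin{lemma}\label{lem.orbits}
Let $z\in\fz$.
\begin{enumerate}
\item If $z$ is generic, then $U$ acts simply transitively on $\cA_z$.
\item If $y\in\cA_z$ is a specialization of $x$, then $Q.y$ is open in $\cA_z$, the group $Q_y$ contains $Z_G(y)^\circ$, and $\widetilde Q=Q\,\widetilde Q_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $\operatorname{ad}(z+x_n)$ is invertible on $\fu$, since its semisimple part is. So the stabilizer of $z+x_n$ in $U$ is finite, hence trivial, and the orbit is open in $\cA_z$. Orbits of unipotent groups on affine varieties are closed, so the orbit is all of $\cA_z$.

(2) We have $\dim Q_y\le\dim Z_G(y)=\dim Q-\dim\fu$, so $\dim Q.y\ge\dim\cA_z$. Equality must hold in both places, which gives the first two claims. Each $Q$-orbit in $\widetilde Q.y$ is open in the irreducible variety $\cA_z$. Thus $\widetilde Q.y=Q.y$, which gives the third.
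\end{proof}

\section{Homology of Hessenberg varieties over a fixed sheet}\label{sec.main}

We fix $H$ and keep the notation of Section~\ref{sec.sheets}. The goal of this section is the following theorem.

\begin{thm}\label{thm.main}
Let $y\in\cA$ be a specialization of $x$. There is a degree-preserving homomorphism $\sigma:\HH_*(Y_x)\to\HH_*(Y_y)$, and the following statements hold.
\begin{enumerate}
\item The image of $\sigma\otimes\Q$ is exactly $\HH_*(Y_y;\Q)^{Q_y}$.
\item If $G=GL_n(\C)$, then $\sigma$ is surjective over $\Z$.
\item We have $\Pinv(y,H)\le\Pinv(x,H)$ and $\dim Y_y=\dim Y_x$.
\item If $y$ is nilpotent, there is a continuous map $Y_x\to Y_y$ whose image on integral homology equals the image of $\sigma$.
\end{enumerate}
\end{thm}

For a subset $M\subseteq\cA$, consider the family of Hessenberg varieties
\[
\cE(M):=\{(v,gB)\in M\times G/B: g^{-1}.v\in H\}\longrightarrow M .
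\]
Each point $v\in\cA$ gives a restriction map
\[
r_v:\HH_{*+2\dim\cA}(\cE(\cA))\longrightarrow\HH_*(Y_v).
\]
The proof has two steps. We first show that $r_x$ is an isomorphism, so that we may define $\sigma:=r_yr_x^{-1}$. We then compute the image of $r_y$ by spreading cycles on $Y_y$ over the open orbit $Q.y$.

\begin{lemma}\label{lem.slices}
For every $z\in\fz$, the restriction map $\HH_{*+2\dim\fz}(\cE(\cA))\to\HH_*(\cE(\cA_z))$ is an isomorphism.
\end{lemma}

\begin{proof}
This is the restriction map attached to the projection $\cE(\cA)\to\fz$ and the point $z$. Let $\cE_w(M)$ be the part of $\cE(M)$ lying over $C_w$. For $u\in U_w$ and $z'\in\fz$ we have
\[
u.z'\in z'+\fu\qquad\text{and}\qquad (u\dot w)^{-1}.(u.z')=\dot w^{-1}.z'\in\ft\subseteq H .
\]
Therefore
\[
\fz\times\cE_w(\cA_0)\longrightarrow\cE_w(\cA),\qquad \bigl(z',(v,u\dot wB)\bigr)\longmapsto (v+u.z',\,u\dot wB)
\]
is an isomorphism of varieties over $\fz$. So restriction from $\cE_w(\cA)$ to $\cE_w(\cA_z)$ is an isomorphism on homology. Filter $G/B$ by closed unions of Schubert cells, adding one cell at a time. The claim follows by induction from the long exact sequences and the five lemma.
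\end{proof}

\begin{lemma}\label{lem.generic}
If $z$ is generic and $v\in\cA_z$, then $\cE(\cA_z)\cong\cA_z\times Y_v$ over $\cA_z$, and $r_v$ is an isomorphism. In particular, $r_x$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.orbits}(1), the map $(u,b)\mapsto(u.v,ub)$ is an isomorphism $U\times Y_v\to\cE(\cA_z)$ lying over the isomorphism $U\to\cA_z$. Hence restriction from $\cE(\cA_z)$ to $Y_v$ is an isomorphism on homology. Now apply Lemma~\ref{lem.slices}.
\end{proof}

For the second step we need Proposition~\ref{prop.PS} for elements that are not nilpotent. We use a reduction to $L$ like the one in \cite[\S5]{Pr}.

\begin{lemma}\label{lem.algebraic}
Every Hessenberg variety has algebraic homology.
\end{lemma}

\begin{proof}
Since $x$ is arbitrary, Lemma~\ref{lem.generic} shows that it suffices to treat $\cE(\cA_{x_s})$. We may treat separately its parts over the orbits $P\dot wB/B$, where $w$ is the shortest element of its coset $W_Lw$ and $W_L$ is the Weyl group of $L$. For such $w$ we have $U_w\subseteq U$, the subspace $H_w:=\dot w.H\cap\fl$ is a Hessenberg space of $\fl$ \cite[Proposition 5.2]{Pr}, and $\dot w.H\cap\fp=H_w\oplus(\dot w.H\cap\fu)$.

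The orbit $P\dot wB/B$ projects to $L/(B\cap L)$. Over an open set on which $L\to L/(B\cap L)$ has a section, its points are uniquely written $lu\dot wB$, with $l$ in the image of the section and $u\in U_w$. As $v$ runs over $\cA_{x_s}$, the element $(lu)^{-1}.v$ runs over $x_s+l^{-1}.x_n+\fu$. It lies in $\dot w.H$ exactly when $l^{-1}.x_n\in H_w$ and its $\fu$-component lies in $\dot w.H$. So this part of $\cE(\cA_{x_s})$ is a Zariski locally trivial bundle with fiber $U_w\times(\dot w.H\cap\fu)$ over the nilpotent Hessenberg variety $\Hess(x_n,H_w)$ of $L$. Proposition~\ref{prop.PS} completes the proof.
\end{proof}

\begin{lemma}\label{lem.spread}
Let $y\in\cA_z$ be a specialization of $x$. There are $d\ge1$ and $g_1,\dots,g_d\in Q_y$ such that $g_1\alpha+\dots+g_d\alpha$ lies in the image of $r_y$ for every $\alpha\in\HH_*(Y_y)$. If $G=GL_n(\C)$, one may take $d=1$.
\end{lemma}

\begin{proof}
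Choose an irreducible locally closed subvariety $\Sigma\subseteq Q$ of dimension $\dim Q.y$ that is smooth at the identity and transverse there to $Q_y$. The orbit map $\Sigma\to Q.y$ is dominant and generically finite. After shrinking $\Sigma$, it is finite and \'etale of some degree $d$ onto a Zariski open set $O\subseteq Q.y$. After translating $\Sigma$ on the left by an element of $Q$, we may assume $y\in O$. Let $g_1,\dots,g_d\in Q_y$ be the points of $\Sigma$ over $y$.

The morphism
\[
\varphi:\Sigma\times Y_y\longrightarrow\cE(O),\qquad (g,b)\longmapsto(g.y,gb)
\]
is finite, being a base change of $\Sigma\to O$. The class $\varphi_*([\Sigma]\times\alpha)$ restricts at $y$ to $\sum_ig_i\alpha$. By Lemma~\ref{lem.algebraic} it is the class of an algebraic cycle on $\cE(O)$. By Lemma~\ref{lem.orbits}(2), $\cE(O)$ is open in $\cE(\cA_z)$, so the closure of this cycle extends the class to $\cE(\cA_z)$. By Lemma~\ref{lem.slices} the extended class is restricted from $\cE(\cA)$. This proves the first claim.

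If $G=GL_n(\C)$, then $Z_G(y)$ is an extension of a product of general linear groups by a unipotent group. It is connected, so it equals $Q_y$ by Lemma~\ref{lem.orbits}(2). Principal bundles for such a group are Zariski locally trivial \cite{Se}. Thus $Q\to Q.y$ has a section over a Zariski neighborhood of $y$, and we take its image as $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $\sigma:=r_yr_x^{-1}$, which has the same image as $r_y$. The group $\widetilde Q$ acts on $\cE(\cA)$, its connected subgroup $Q$ acts trivially on homology, and each $r_v$ is equivariant for $\widetilde Q_v$.

(1) By these remarks, the image of $r_y$ is fixed by $Q_y$. Conversely, if $\alpha$ is fixed by $Q_y$, then $d\alpha$ is in the image by Lemma~\ref{lem.spread}.

(2) This is the case $d=1$ of Lemma~\ref{lem.spread}.

(3) Let $\alpha\in\HH_k(Y_y;\Q)$ be fixed by $Z_G(y)$. By (1) we can write $\alpha=r_y\xi$. Averaging over the component group of $\widetilde Q_y$, we may assume that $\xi$ is fixed by $\widetilde Q_y$. It is then fixed by $\widetilde Q=Q\widetilde Q_y$, so $r_x\xi$ is fixed by $Z_G(x)$. Hence
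\[
\HH_k(Y_y;\Q)^{Z_G(y)}\subseteq\sigma\bigl(\HH_k(Y_x;\Q)^{Z_G(x)}\bigr).
\]
The centralizers act through finite groups, so their invariants in homology and in cohomology have equal dimension. This gives $\Pinv(y,H)\le\Pinv(x,H)$.

The sum of the classes of the top-dimensional components of $Y_y$ is nonzero and invariant, so $\dim Y_y\le\dim Y_x$. On the other hand, Lemma~\ref{lem.generic} shows that for $v$ in a dense open subset of $\cA$, the projective variety $Y_v$ has the same homology as $Y_x$, and hence the same dimension. Upper semicontinuity of fiber dimension for the proper map $\cE(\cA)\to\cA$ gives $\dim Y_y\ge\dim Y_x$.

(4) Here $y\in\cA_0$. If $x_s=0$ then $y=x$, so assume $x_s\ne0$ and put $x_t:=tx_s+y$. For $t\ne0$, Lemma~\ref{lem.orbits}(1) shows that $x_t$ is conjugate to $tx_s+x_n$. The latter is conjugate under $L$ to $tx$. Thus $Y_{x_t}\cong Y_x$, and $r_{x_t}$ is an isomorphism by Lemma~\ref{lem.generic}.

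By triangulating $G/B$, choose a compact polyhedral neighborhood $K$ of $Y_y$ with a retraction $\rho:K\to Y_y$. By properness, $\cE(\Delta)\subseteq\Delta\times K$ for a small open disc $\Delta=\{x_t:|t|<\varepsilon\}$. The restriction maps $\HH_{*+2}(\Delta\times K)\to\HH_*(K)$ at all points of $\Delta$ coincide. So for every class $\xi$ on $\cE(\cA)$, the classes $r_{x_t}\xi$ and $r_y\xi$ have the same image in $\HH_*(K)$. For $0<|t|<\varepsilon$, the map $\rho:Y_{x_t}\to Y_y$ therefore satisfies $\rho_*r_{x_t}=r_y$, and it is the required map.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.A} and~\ref{thm.B}(1)]
Theorem~\ref{thm.B}(1) follows from Proposition~\ref{prop.sheets}(1) and Theorem~\ref{thm.main}(3).

For $\mx\in\fg_\lambda$, Proposition~\ref{prop.sheets} says that $\nilp_\lambda$ is a specialization of $\mx$ and that $\mx$ is a specialization of $\semi_{\lambda^t}$. Theorem~\ref{thm.main}(3) gives the inequalities and the equality of degrees in Theorem~\ref{thm.A}. Parts (2) and (4) give a continuous map that is surjective on integral homology. The homology groups are free by Lemma~\ref{lem.algebraic}. Hence the surjection splits, and its dual, which is the map on cohomology, is a split injection.
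\end{proof}

\section{Hessenberg varieties outside type $A$}\label{sec.other}

In this section $\fg$ is simple, $\theta$ is the highest root, and orthogonality refers to the Killing form. Let $H_\theta:=\fg_\theta^\perp$ be the Hessenberg space of codimension one. The following result, together with Theorem~\ref{thm.A}, proves Theorem~\ref{thm.B}(2).

\begin{thm}\label{thm.fail}
If $\fg$ is not of type $A$, there are a semisimple element $x$ and a nilpotent element $e$ in a common sheet such that $\Poin(\Hess(x,H_\theta))-\Poin(\Hess(e,H_\theta))$ has negative leading coefficient.
\end{thm}

Let $\cX:=G.[\fg_\theta]\subseteq\PP(\fg)$ be the adjoint variety and put $\cX_v:=\cX\cap\PP(v^\perp)$. The variety $\Hess(v,H_\theta)$ is the preimage of $\cX_v$ under $G/B\to\cX$. The fiber $F$ of this map is a flag variety, and the Leray--Hirsch theorem gives $\Poin(\Hess(v,H_\theta))=\Poin(\cX_v)\Poin(F)$. It is therefore enough to make the leading coefficient of $\Poin(\cX_x)-\Poin(\cX_e)$ negative. We compute this difference by cutting along $P$-orbits, as in \cite{DLP} and \cite[\S3]{PS}.

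Let $x\in\ft$ be dominant, with integer eigenvalues on $\fg$ and eigenspaces $\fg(i)$. Then $\fl=\fg(0)$ and $\fu=\bigoplus_{i>0}\fg(i)$, and the grading defines a $\C^*$-action on $\cX$. Each component $C$ of the fixed locus is the $L$-orbit of a long root space and lies in some $\PP(\fg(i))$. Its attracting set $\Omega_C$ is a $P$-orbit, and is a bundle over $C$ of affine spaces of some dimension $a(C)$.

\begin{lemma}\label{lem.difference}
Suppose that $e\in\fg(1)$ and that $P.e$ is dense in $\fu$. Then $x$ and $e$ lie in a common sheet. For each fixed component $C\subseteq\PP(\fg(-1))$, the variety $C':=C\cap\PP(e^\perp)$ is a general hyperplane section of $C$. If no $C'$ has odd homology, then
\begin{equation}\label{eq.difference}
\Poin(\cX_x)-\Poin(\cX_e)=\sum_{C\subseteq\PP(\fg(-1))}q^{a(C)-1}\bigl(\Poin(C)-q\Poin(C')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is Proposition~\ref{prop.sheets}(1). The second holds because $L.e$ is dense in $\fg(1)=\fg(-1)^*$.

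Consider a fixed component $C\subseteq\PP(\fg(i))$. If $i\ge0$, the points of $\Omega_C$ are spanned by nilpotent elements of $\fp$. These lie in $[\fl,\fl]+\fu$, so they are orthogonal to both $x$ and $e$. Thus $\Omega_C$ lies in both $\cX_x$ and $\cX_e$.

If $i<0$, no point of $\Omega_C$ is orthogonal to $\fu$. So $\fu$ and $\C x+\fu$ define linear systems on $\Omega_C$ without base points. The sets $P.e$ and $\C^*(U.x)$ are dense in these two spaces. By Bertini's theorem, $\Omega_C\cap\cX_e$ and $\Omega_C\cap\cX_x$ are smooth, possibly empty, divisors in $\Omega_C$. They are $\C^*$-stable, so by the Bia{\l}ynicki-Birula theorem they are bundles of affine spaces over their fixed loci. The fixed locus is all of $C$ and the fibers have dimension $a(C)-1$, with one exception. For $\cX_e$ and $i=-1$, the fixed locus is $C'$ and the fibers have dimension $a(C)$.

None of these pieces has odd Borel--Moore homology, so their Betti numbers add up to those of $\cX_x$ and $\cX_e$. The terms with $i\ne-1$ cancel in the difference.
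\end{proof}

\begin{example}
Let $\fg=\mathfrak{sp}_4(\C)$ and $L=GL_2(\C)$, so that $\cX=\PP^3$. Then $\cX_x$ is a smooth quadric and $\cX_e$ is a union of two planes. Their Poincar\'e polynomials are $1+2q+q^2$ and $1+q+2q^2$. This agrees with \eqref{eq.difference}, where $C$ is a conic and $a(C)=2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm.fail}]
\emph{Case 1: types $B$, $C$, $F_4$ and $G_2$.} Let $\alpha$ and $\beta$ be the adjacent simple roots with $\alpha$ short and $\beta$ long. Put $m:=-\langle\beta,\alpha^\vee\rangle\in\{2,3\}$. Define $x$ by $\alpha(x)=0$ and $\gamma(x)=1$ for all other simple roots $\gamma$. The values of the simple roots on $2x$ form the weighted Dynkin diagram of the subregular orbit \cite{CM}. So there is an $\mathfrak{sl}_2$-triple $(e,2x,f)$, and then $e\in\fg(1)$ and $[\fp,e]=\fu$.

The fixed components in $\PP(\fg(-1))$ are the orbits $L.[\fg_{-\gamma}]$, where $\gamma$ runs over the long simple roots. Say there are $k$ of these. For $\gamma\ne\beta$, the component is a point and $C'$ is empty. For $\gamma=\beta$, it is a rational normal curve of degree $m$, and $C'$ consists of $m$ points.

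In each case $a(C)=\dim U.[\fg_{-\gamma}]$ is the number of positive roots $\delta$ with $(\gamma,\delta)>0$. There are $\dim\cX$ positive roots not orthogonal to $\gamma$. The reflection $s_\gamma$ permutes those other than $\gamma$ and reverses the sign of $(\gamma,\delta)$. Hence $a(C)=a:=(\dim\cX+1)/2$ for every $\gamma$. The right side of \eqref{eq.difference} is therefore $q^{a-1}(k-(m-1)q)$.

\smallskip
\emph{Case 2: types $D_r$ with $r\ge4$, $E_6$, $E_7$ and $E_8$.} Take $x=\theta^\vee$, so that $\fu=\fg(1)\oplus\fg_\theta$ is a Heisenberg algebra. Take $e$ in the dense $L$-orbit in $\fg(1)$. Then $[\fl,e]=\fg(1)$ and $[\fg(1),e]=\fg_\theta$, so $P.e$ is dense in $\fu$.

There is a single fixed component $C$ in $\PP(\fg(-1))$. According to the type, it is the product of $\PP^1$ with a quadric of dimension $2r-6$, the Grassmannian $\mathrm{Gr}(3,6)$, the spinor variety of $D_6$, or the minuscule variety of $E_7$, in its minimal embedding. Its dimension $d$ is $2r-5$, $9$, $15$ or $27$, and so is odd. In each case the dual variety of $C$ is a hypersurface \cite{KM}. A Lefschetz pencil on $C$ thus has a singular member. Since $C'$ has even dimension, the corresponding vanishing cycle has self-intersection $\pm2$ and is nonzero in rational homology. The Lefschetz hyperplane theorem and Poincar\'e duality now show that $C'$ has no odd homology and that the Betti numbers satisfy
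\[
b_j(C')=b_{j+2}(C)\quad(j>d-1),\qquad b_{d-1}(C')>b_{d-1}(C)=b_{d+1}(C).
\]
So $\Poin(C)-q\Poin(C')$ has negative leading coefficient, and \eqref{eq.difference} completes the proof.
\end{proof}

\section{The common dimension over a sheet $\fg_\lambda$}\label{sec.dim}

We return to $GL_n(\C)$ and prove Theorem~\ref{thm.C}. The \emph{graph of $\hess$} has vertex set $[n]$, and its edges are the pairs $i<j\le\hess(i)$. Let $d_\hess$ be the number of edges. A \emph{coloring} is any map $\kappa$ from the vertices to the positive integers. Its \emph{content} is the vector whose $c$-th entry is $|\kappa^{-1}(c)|$. Let $\asc(\kappa)$ be the number of edges $i<j$ with $\kappa(i)\le\kappa(j)$. For a content $y$ put $N(y):=\sum_c\binom{y_c}{2}$.

By \cite[Corollary 7.2]{Ty}, in the form stated in \cite[\S2.3]{HPR}, the variety $\Hess(\semi_{\lambda^t},\hess)$ has an affine paving indexed by pairs $(w,\kappa)$. Here $w$ lies in the Young subgroup of type $\lambda^t$, and $\kappa$ is a coloring of content $\lambda^t$, which encodes a shortest coset representative. The corresponding cell has dimension $\ell(w)+d_\hess-\asc(\kappa)$. Hence
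\begin{equation}\label{eq.dim}
D(\lambda,\hess)=N(\lambda^t)+d_\hess-\min\{\asc(\kappa):\kappa\text{ has content }\lambda^t\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.C}(1)]
One direction is contained in Theorem~\ref{thm.A}. For the other, we recover $\lambda$ from the function $D(\lambda,-)$. Its value at $\hess=(1,2,\dots,n)$ is $N(\lambda^t)$. By \eqref{eq.dim}, the function therefore determines the set of $\hess$ that admit a coloring of content $\lambda^t$ with $\asc(\kappa)=0$.

Let $\nu$ be a partition of $n$, and choose $\hess$ whose graph is a disjoint union of cliques of sizes $\nu_1,\nu_2,\dots$. Such a coloring exists exactly when there is a $0$--$1$ matrix with row sums $\nu$ and column sums $\lambda^t$. By the Gale--Ryser theorem, this means $\nu\le\lambda$ in dominance order. The set of these $\nu$ determines $\lambda$.
\end{proof}

For part (2) we use graphs that can be colored efficiently in only two ways. Let $I$ and $J$ be consecutive intervals of integers. Let $I_0$ consist of the last $a$ elements of $I$, and $J_0$ of the first $b$ elements of $J$. The \emph{$(a,b)$-bridge} on $I\cup J$ has as edges all pairs inside $I$, all pairs inside $J$, and all pairs in $I_0\times J_0$. It is the graph of a Hessenberg function.

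\begin{lemma}\label{lem.bridge}
Let $\kappa$ be a coloring of an $(a,b)$-bridge, with content $y$ on $I$ and $z$ on $J$. Suppose that no color is used more than $M$ times and that $a,b\ge6M$. Then
\[
\asc(\kappa)\ge\min\{N(y+z),\ N(y)+N(z)+ab\}.
\]
\end{lemma}

\begin{proof}
Let $s$ and $t$ be the contents on $I_0$ and $J_0$, and put $y':=y-s$ and $z':=z-t$. Write $s_{>c}:=\sum_{c'>c}s_{c'}$, and similarly for other partial sums. Then $\asc(\kappa)\ge N(y)+N(z)+\Delta$, where
\[
\Delta:=\Delta_0+\sum_c\bigl(y'_cs_{>c}+z'_ct_{<c}\bigr),\qquad \Delta_0:=\sum_{c\le c'}s_ct_{c'} .
\]
Also $N(y+z)=N(y)+N(z)+\sum_cy_cz_c$. So it suffices to derive a contradiction from the two inequalities $\Delta<ab$ and $\Delta<\sum_cy_cz_c$.

Put $m:=\max(a,b)$. For every color $c$ we have
\begin{equation}\label{eq.bridge}
\Delta_0\ge(a-s_{>c})(b-t_{<c})\ge ab-m(s_{>c}+t_{<c}).
\end{equation}
Let $k:=\min_c(s_{>c}+t_{<c})$ and $p:=\sum_c\min(y'_c,z'_c)$. Then $\Delta\ge ab-mk+pk$, so $\Delta<ab$ forces $p<m$. It follows that
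\[
\Delta_0\le\Delta<\sum_cy_cz_c\le M\sum_c\min(y_c,z_c)\le M(p+a+b)<3Mm .
\]
On the other hand, $(a-M)(b-M)\ge\frac56m\cdot5M>3Mm$. By \eqref{eq.bridge}, every color $c$ therefore satisfies $t_{<c}\ge M$ or $s_{>c}\ge M$.

Now write $\Delta=\sum_{c\ge1}\Delta_c$, where
\[
\Delta_c:=s_ct_c+y'_cs_{>c}+z'_ct_{<c}+\tfrac12s_ct_{>c}+\tfrac12t_cs_{<c}.
\]
Suppose $t_{<c}\ge M$, and expand $y_cz_c=s_ct_c+y_cz'_c+y'_ct_c$. The second term is at most $z'_ct_{<c}$. If $s_{>c}\ge M$, the third term is at most $y'_cs_{>c}$. Otherwise $s_{<c}\ge a-2M\ge2M$, and the third term is at most $\frac12t_cs_{<c}$. Thus $y_cz_c\le\Delta_c$. The case $s_{>c}\ge M$ is symmetric. Summing over $c$ gives $\sum_cy_cz_c\le\Delta$, a contradiction.
\end{proof}

Fix a positive integer $R$, and from now on use only the colors $1,\dots,R^2$. For $1\le v\le R$, let $\epsilon_v\in\Z^{R^2}$ have its first $Rv$ entries equal to $1$ and the rest equal to $0$. Put
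\[
\wt(y):=\sum_cc\,y_c,\qquad T_v:=\wt(\epsilon_v)=\binom{Rv+1}{2},\qquad \|y\|:=\sum_c|y_c| .
\]

\begin{lemma}\label{lem.twoways}
In the situation of Lemma~\ref{lem.bridge}, suppose that $|I|=Ra$, $|J|=Rb$ and $a+b\le R$. Let $\nu:=y+z$. Then for some $\nu^*\in\{\epsilon_{a+b},\ \epsilon_a+\epsilon_b\}$ we have
\[
R^2\asc(\kappa)+\wt(\nu)\ge T_{a+b}+\tfrac18\|\nu-\nu^*\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\phi(u):=R^2N(u)+\wt(u)$. Let $u$ be a content with entry sum $Rv$, where $v\le R$. Then $\phi(u)$ is the sum of the $Rv$ distinct positive integers $c+R^2l$ with $0\le l<u_c$. If $k$ of the integers $1,\dots,Rv$ are missing from this set, then $\|u-\epsilon_v\|=2k$ and the sum is at least $T_v+k^2$. Thus
\begin{equation}\label{eq.phi}
\phi(u)\ge T_v+\tfrac14\|u-\epsilon_v\|^2 .
\end{equation}
By Lemma~\ref{lem.bridge}, the quantity $R^2\asc(\kappa)+\wt(\nu)$ is at least $\phi(\nu)$ or at least $\phi(y)+\phi(z)+R^2ab$. In the first case apply \eqref{eq.phi} to $\nu$. In the second, apply it to $y$ and to $z$, and use
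\[
T_a+T_b+R^2ab=T_{a+b},\qquad \|y-\epsilon_a\|^2+\|z-\epsilon_b\|^2\ge\tfrac12\|\nu-\epsilon_a-\epsilon_b\|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}(2)]
By \eqref{eq.dim}, a coloring is a certificate, so the problem is in NP. We reduce from \textsc{Numerical Matching with Target Sums}. An instance consists of positive integers $a_i,b_i,\tau_i$ for $1\le i\le r$. It asks whether the $a_i$ can be paired bijectively with the $b_j$ so that the $r$ sums form the multiset $\{\tau_k\}$. This problem is NP-complete even when the numbers are written in unary \cite[Problem SP17]{GJ}.

We may assume that $\sum\tau_k=\sum a_k+\sum b_k$ and that $\{\tau_k\}$ is a submultiset of the $g:=r^2$ sums $a_i+b_j$, since otherwise the answer is no. Let $m$ be the largest of the $a_i$ and $b_j$. Add $m$ to each $a_i$, add $2m$ to each $b_j$, add $3m$ to each $\tau_k$, and then multiply all numbers by $12g$. This does not change the answer. Now all numbers are divisible by $12g$, and the three sets $\{a_i\}$, $\{b_j\}$, $\{a_i+b_j\}$ are pairwise disjoint. Put $R:=\max_{i,j}(a_i+b_j)$.

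For each pair $(i,j)$, take an $(a_i,b_j)$-bridge with $|I|=Ra_i$ and $|J|=Rb_j$. Place these $g$ bridges one after another, and join the last vertex of each to the first vertex of the next. The result is the graph of a Hessenberg function $\hess$ on $n=R\sum_{i,j}(a_i+b_j)$ vertices, and $\hess(l)>l$ for all $l<n$. Define
\[
\mu:=\sum_{i,j}\epsilon_{a_i+b_j}+\sum_k(\epsilon_{a_k}+\epsilon_{b_k}-\epsilon_{\tau_k}),\qquad K:=\frac12\sum_k(\tau_k^2-a_k^2-b_k^2).
\]
After cancellation, $\mu$ is a sum of $g+r$ vectors $\epsilon_v$. So it is a partition of $n$ with all parts at most $M:=2g$. Since $\sum\tau_k=\sum a_k+\sum b_k$, we also have
\begin{equation}\label{eq.K}
R^2K+\wt(\mu)=\sum_{i,j}T_{a_i+b_j}.
\end{equation}
All these data can be computed in polynomial time. By \eqref{eq.dim} with $\lambda=\mu^t$, it remains to show that the instance has a solution if and only if some coloring $\kappa$ of content $\mu$ has $\asc(\kappa)\le K+g$.

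Suppose there is a solution. If $a_i$ is paired with $b_j$, color the two intervals of that bridge by $Ra_i,\dots,2,1$ and by $Rb_j,\dots,2,1$. This bridge contributes at most $a_ib_j$ to $\asc(\kappa)$. Color every other bridge by $R(a_i+b_j),\dots,2,1$, which contributes nothing. The total content is $\mu$. The products $a_ib_j$ over the chosen pairs add up to $K$, and there are $g-1$ joining edges. Thus $\asc(\kappa)\le K+g$.

Conversely, suppose $\kappa$ has content $\mu$ and $\asc(\kappa)\le K+g$. Let $\nu_{ij}$ be its content on the bridge $(i,j)$. Since $a_i,b_j\ge12g=6M$, Lemma~\ref{lem.twoways} applies to each bridge and gives vectors $\nu^*_{ij}$. Summing its inequalities and using \eqref{eq.K}, we get $\sum_{i,j}\|\nu_{ij}-\nu^*_{ij}\|^2\le8gR^2$. By the Cauchy--Schwarz inequality,
\[
\Bigl\|\mu-\sum_{i,j}\nu^*_{ij}\Bigr\|\le\sqrt8\,gR .
\]
The vector on the left is an integer combination of vectors $\epsilon_v$ with $12g\mid v$. A nonzero combination of this kind has norm at least $12gR$, so the vector is zero. Let $S$ be the set of pairs with $\nu^*_{ij}=\epsilon_{a_i}+\epsilon_{b_j}$. Then
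\[
\sum_{(i,j)\in S}(\epsilon_{a_i}+\epsilon_{b_j}-\epsilon_{a_i+b_j})=\sum_k(\epsilon_{a_k}+\epsilon_{b_k}-\epsilon_{\tau_k}).
\]
The $\epsilon_v$ are linearly independent, and the three kinds of subscripts lie in disjoint sets. So as $(i,j)$ runs over $S$, the numbers $a_i$, $b_j$ and $a_i+b_j$ run over the multisets $\{a_k\}$, $\{b_k\}$ and $\{\tau_k\}$, respectively. This gives a solution.
\end{proof}

\section{Open questions}\label{sec.open}

By Theorem~\ref{thm.A}, there is a dimension-preserving injection from the cells of Tymoczko's paving of $\Hess(\nilp_\lambda,\hess)$ to those of $\Hess(\mx,\hess)$, for each $\mx\in\fg_\lambda$. Our proof does not produce one explicitly, and a rule on tableaux would be of interest.

Outside type $A$ we have determined the image of $\sigma$ only over $\Q$, and we have not proved an analogue of Theorem~\ref{thm.C}(1). Since distinct sheets may share a nilpotent orbit, the natural question is the following.

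\begin{problem}
In arbitrary Lie type, does the function $H\mapsto\dim\Hess(e,H)$ determine the orbit of the nilpotent element $e$?
\end{problem}

Finally, Problem 5.2 of \cite{HPR} asks for which $\lambda$ and $\hess$ one has $D(\lambda,\hess)=d_\hess$. Theorem~\ref{thm.C}(2) concerns an arbitrary threshold $k$, so it does not rule out a simple answer to that problem.

\begin{problem}
Can the equality $D(\lambda,\hess)=d_\hess$ be decided in polynomial time?
\end{problem}

\end{document}
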